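# The Pioneer Anomaly and a General Rotating Universe

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the effect of cosmic rotation on the radar range of an escaping spacecraft in a universe that may also expand, shear and be inhomogeneous. No symmetry, field equation or curvature bound is used. We assume that space is nearly Euclidean across the flight and that there is no lensing. Let the vorticity be at most $\Omega$, and let the expansion rate be uniform and isotropic to within $\Sigma$. To leading order, the fractional range residual after a time $T$ then lies between $-(\sqrt{\Sigma T}+\Omega T/\sqrt6)^2$ and $\Sigma T$. The coefficients of $\Sigma$ and $\Omega^2$ are optimal, and the Gödel universe attains the latter. A bound of the same form holds for radial escape from the Sun. It stays a factor of ten below the Pioneer anomaly even for shear and vorticity as large as the Hubble rate, so limits from the microwave background are not needed.

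## 1. Introduction

Doppler tracking of Pioneer 10 and 11 revealed an unmodelled sunward acceleration $a_p\approx8.74\times10^{-8}$ cm s$^{-2}$ (Anderson et al. 2002). Wilson and Blome (2009) asked whether a rotating universe could produce it. Using the metric of Gödel (1949) and a vorticity limit from the cosmic microwave background (CMB), they found a Coriolis acceleration $2\Omega v$ of about $2\times10^{-18}$ cm s$^{-2}$. Gödel's universe does not expand, and they left the Bianchi universes for future work.

We treat a general cosmic flow, which includes tilted Bianchi dust of every type as well as models without symmetry. The quantity bounded is the round-trip time of the radio signal. Theorem 1 (§4) is a sharp inequality for free flight. It shows that shear acts at first order, while vorticity by itself acts only at second order. Theorem 2 (§6) includes the gravitational field of the Sun.

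## 2. Status of the Pioneer Anomaly

Thermal recoil now accounts for the anomaly within the errors (Turyshev et al. 2012). Explanations based on combined rotation and expansion have also been proposed (Berman & Gomide 2011), and a calculation in Gödel's metric cannot address such combinations. The question here is how large a signal a rotating background can put into tracking data.

The accumulated two-way Doppler count measures the change in range, so it is convenient to express the anomaly as a distance. The principal Pioneer 10 data span 11.5 years, between 40 and 70 AU. Consider a range residual $\Delta R$ equal to $-\frac12a_pt^2$ plus any linear function of time. Its second difference over the beginning, middle and end of this span has magnitude $a_p(5.75\text{ yr})^2=2.9\times10^7$ m. Reproducing the anomaly therefore requires

$$\max|\Delta R|\ge7.2\times10^6\ \text{m}.\tag{1}$$

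## 3. Cosmological Effects on Spacecraft Ranging

Earlier work follows two routes. The first assumes isotropy. Carrera and Giulini (2006) derived the two-way Doppler formula in Friedmann-Lemaître (FLRW) and McVittie spacetimes, and found corrections smaller than $cH$ by a factor $v/c$. Spengler et al. (2022) continued this study. These models do not rotate.

The second route works with the Riemann tensor. Fermi coordinates give the tidal term $(\ddot a/a)r$ in FLRW (Cooperstock et al. 1998), a term $\Omega^2r$ in Gödel's universe (Chicone & Mashhoon 2006), and analogues in other models (Mashhoon et al. 2007). Korzyński and Kopiński (2018) express the redshift drift in any spacetime through the curvature along the ray. Iorio (2010) calculated the orbital effects of a uniform Coriolis force, whose radial component vanishes for radial motion.

Observational limits, however, are quoted for shear and vorticity, and these do not control the curvature. Even Bianchi models can have small shear and large Weyl curvature (Nilsson et al. 1999). We therefore work directly with the kinematic quantities. We know of no earlier range inequality of this kind.

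### 3.1 Metric for a Rotating, Expanding Flow

We set $c=1$ and use the standard description of a flow in comoving coordinates (Ehlers 1961). If the acceleration of the flow is the spatial gradient of a function $-\phi$, the metric can be written as

$$g=e^{-2\phi}\left[-(dt+A)^2+h\right],\qquad A=A_i(x)\,dx^i,\quad h=h_{ij}(t,x)\,dx^idx^j.\tag{2}$$

The condition on the acceleration is equivalent to $\partial_tA=0$. Dust has $\phi=0$, which we assume in §3.3–§5.

The tensor $\theta=\frac12\partial_th$ contains the expansion and shear. The vorticity $\omega$ is contained in $dA$, whose magnitude per unit $h$-area is $2e^{-\phi}|\omega|$. Thus $A$ acts as a magnetic vector potential (e.g. Gibbons et al. 2009).

The tracking station is at $x=0$. Bars without a subscript denote Euclidean length, and $r=|x|$. A shift $t\to t+f(x)$ puts $A$ in the radial gauge,

$$A_x(Y)=\int_0^1\alpha\,(dA)_{\alpha x}(x,Y)\,d\alpha,\tag{3}$$

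which we use throughout. In this gauge $A$ vanishes along radial lines.

### 3.2 Equation of Motion for the Spacecraft

Along a world line define the local time by $ds=dt+A(dx)$. The speed relative to the flow is $w=|dx/ds|_h$, and $e$ denotes the unit direction of motion. If $U$ is the four-velocity, the energy per unit mass is $E=-U_t=e^{-\phi}(1-w^2)^{-1/2}$. The proper time obeys $d\tau=E(1-w^2)\,ds$.

The geodesic equation $dU_t/d\tau=\frac12(\partial_tg)(U,U)$ gives the exact relation

$$\frac{d\ln E}{ds}=-(1-w^2)\,\partial_t\phi-w^2\,\theta(e,e).\tag{4}$$

For $\phi=0$ and $p=w/\sqrt{1-w^2}$, this reads $d\ln p/ds=-\theta(e,e)$.

Vorticity does not appear in (4), so it can shorten the range only by bending the path. The equation for the direction contains spatial derivatives of $h$, which we do not control. We will bound the bending by comparing proper times instead.

### 3.3 Assumptions and the Observable

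A spacecraft leaves the station at $t=0$ with speed $v$ and falls freely. It reflects a radio signal at the event $P=(T,X)$. Put $D=|X|$ and $\ell=vT$. In the tube $0\le t\le2T$, $r\le2\ell$ we assume the following.

(i) For some continuous function $H(t)$, $|\theta(e,e)-H(t)|\le\Sigma$ for all unit vectors $e$.

(ii) $|\omega|\le\Omega$.

(iii) At time $T$, $e^{-\eta}|Y|\le|Y|_h\le e^{\eta}|Y|$ for all vectors $Y$.

(iv) There is no lensing. That is, the spacecraft has the greatest proper time among causal curves in the tube from launch to $P$, and the signals take the fastest routes in the tube.

If the spatial curvature is bounded by $k$, normal coordinates give $\eta=O(k\ell^2)$, but $\eta$ can also be small when the curvature is large.

Condition (iv) holds for geodesics in a convex normal neighborhood, the usual setting of the radar method (Perlick 2008). It cannot simply be dropped. Any smooth embedded arc is a geodesic of a static metric $h=e^{2\psi}dx^2$ with $|\psi|$ arbitrarily small. One lets $\psi$ vanish on the arc, with gradient equal to the curvature vector, and cuts it off nearby.

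The range $R$ is half the round-trip time on the station clock. The reference model is flat FLRW with $\dot a/a=H$ and $a(T)=1$. Let $R_0$ be its range for the same launch speed and transmission time, and put $\Delta R=R-R_0$. This removes the known isotropic effect. Define

$$\varepsilon=\max\left(v,\ T\sup|H|,\ \Sigma T,\ \Omega T,\ \eta\right),\qquad \xi=\eta+(\sup|H|+\Sigma+\Omega)\,\Omega\ell^2 .$$

The letter $C$ and the symbol $O(\cdot)$ involve only absolute constants, and $\varepsilon$ is taken below an absolute threshold. We write $f\lesssim g$ for $f\le(1+C\varepsilon)g$.

## 4. The Range Bound in a Rotating Universe

**Theorem 1.** *Under (i)–(iv),*

$$\frac{\Delta R}{R_0}\lesssim\Sigma T+C\xi,\qquad -\frac{\Delta R}{R_0}\lesssim\left(\sqrt{\Sigma T+C\xi}+\frac{\Omega T}{\sqrt6}\right)^2.\tag{5}$$

The second inequality concerns a shortfall in range, which is the sign of the Pioneer effect. The proof occupies §4.1–§4.4.

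### 4.1 Length of the Path

From (3), (ii) and (iii), and by integrating (i) from time $T$, we obtain

$$|A(Y)|\lesssim\Omega\,|x\times Y|,\qquad \left|\ln\frac{|Y|_h}{a(t)|Y|}\right|\le\eta+\Sigma|T-t|.\tag{6}$$

Hence $ds=(1+O(\varepsilon^2))\,dt$ on causal curves. By (4) the spacecraft has $w=(1+O(\varepsilon))v$. Its total local time is $S=(1+O(\varepsilon))T$, and its path has Euclidean length $L\lesssim\ell$.

Along any path from the origin of length at most $L$,

$$s-t=\int A=O(\Omega\ell^2).$$

A time shift of this size changes $\ln a$ and $\Sigma|T-t|$ by $O(\xi)$. Let $w_0(s)$ be the speed of the reference spacecraft at time $s$. Integrating (4), and using $d\ln w/d\ln p\le1$, gives

$$|\ln(w/w_0)|\le\Sigma s+O(\xi).\tag{7}$$

Put $\beta(s)=\Sigma|T-s|+C\xi$. With $C$ large enough, (6) gives

$$e^{-\beta(s)}a(s)|Y|\le|Y|_h\le e^{\beta(s)}a(s)|Y|\tag{8}$$

at all events used below, for which $t-s=O(\Omega\ell^2)$. Define

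$$L_\pm=\int_0^S\frac{w\,e^{\pm\beta}}{a(s)}\,ds,\qquad D_0(t)=\int_0^t\frac{w_0}{a}\,dt' .$$

Since $s+|T-s|\le T+2|S-T|$, relations (7) and (8) imply

$$L\le L_+\le D_0(S)\,e^{\Sigma T+C\xi},\qquad L_-\ge D_0(S)\,e^{-\Sigma T-C\xi}.\tag{9}$$

Also $L_+-L_-\lesssim2v\int\beta\,ds$, so

$$W:=L_+^2-L_-^2\lesssim2\ell^2(\Sigma T+C\xi).\tag{10}$$

### 4.2 Comparison with Other Paths

Take any other path in the tube from $0$ to $X$, of length $L'\le L$. A traveller who follows it and arrives at $P$ uses local time $S'=T+\int A$. We claim that

$$L_-^2-L'^2\lesssim2T\,|S-S'|.\tag{11}$$

We may assume that $k=L'/L_-<1$. At local time $s'=sS'/S$, give the traveller the Euclidean speed

$$\frac{S}{S'}\,\frac{k\,w(s)\,e^{-\beta(s)}}{a(s)} .$$

This covers exactly the length $L'$, so the traveller reaches $P$. By (8) the traveller's true speed is at most $kwS/S'$. Condition (iv) then gives

$$\int_0^S\sqrt{(S'/S)^2-k^2w^2}\,ds\le\int_0^S\sqrt{1-w^2}\,ds .$$

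The first integrand cannot exceed the second everywhere. At some $s$, therefore,

$$(1-k^2)\,w^2\le1-(S'/S)^2\le2|S-S'|/S .$$

Multiplication by $L_-^2/w^2\lesssim T^2$ proves (11).

### 4.3 Straightness of the Path

Parametrize the spacecraft's path at constant Euclidean speed $L$ as

$$x(u)=uX+y(u),\qquad0\le u\le1,\qquad y(0)=y(1)=0 .$$

Then $Z^2:=\int_0^1|y'|^2du=L^2-D^2$. For $0\le\alpha\le1$ consider the straighter path $uX+\alpha y(u)$. It stays in the tube, its speed is at most $L$, and its length satisfies $L'^2\le D^2+\alpha^2Z^2$.

Integration by parts and the Cauchy-Schwarz inequality give

$$\int_0^1|y|\,du\le\int_0^1\left|u-\tfrac12\right||y'|\,du\le Z/\sqrt{12}.$$

The surface swept out between the two paths thus has area at most $(1-\alpha)LZ/\sqrt{12}$. By Stokes' theorem,

$$|S-S'|\lesssim(1-\alpha)\,\Omega\ell Z/\sqrt3 .\tag{12}$$

Put $Q=L_-^2-D^2$ and $B=(1+C\varepsilon)\,\Omega T\ell/\sqrt3$. Relations (11), (12) and $L\le L_+$ become

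$$Q\le\alpha^2Z^2+2(1-\alpha)BZ\quad(0\le\alpha\le1),\qquad Z^2\le Q+W .$$

If $Z\le B$, the choice $\alpha=1$ gives $Q\le B^2$. If $Z>B$, the choice $\alpha=B/Z$ gives $Q\le2BZ-B^2$, and hence $(Z-B)^2\le W$. In both cases

$$Z\le B+\sqrt W,\qquad Q\le B^2+2B\sqrt W .\tag{13}$$

With (10) this yields

$$\frac{L_--D}{\ell}\lesssim\frac{\Omega^2T^2}{6}+\frac{2\Omega T}{\sqrt6}\sqrt{\Sigma T+C\xi}.\tag{14}$$

The straight path $\alpha=0$ has $S'=T$. So (12) and (13) also give

$$\frac{|D_0(S)-D_0(T)|}{\ell}=O\!\left(\Omega^2\ell^2+v\,\Omega\ell\sqrt{\Sigma T+\xi}\right)=O(\xi+\varepsilon\Sigma T).$$

Combining this with (9), (14) and $D\le L$, we find that $(D-D_0(T))/\ell$ obeys both bounds in (5).

### 4.4 The Radar Signal

A null curve over the straight segment from $0$ to $X$ takes a time $\lesssim\ell$. The fastest signals therefore stay within $|t-T|\lesssim\ell$. There the second bound in (6) is $O(\zeta)$, where $\zeta=\xi+\varepsilon\Sigma T$.

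Let $dx_\perp$ be the nonradial part of $dx$. Every causal curve in this region satisfies

$$dt=ds-A(dx)\ge a\,(1-C\zeta)\left(|dx|-C\Omega\ell\,|dx_\perp|\right)\ge a\,(1-C\zeta)\,|dr| .$$

The last step uses $|dx|\ge\sqrt{1-k^2}\,|dr|+k|dx_\perp|$ with $k=C\Omega\ell$, together with $\Omega^2\ell^2\le\xi$. The straight segment, on which $A=0$, supplies the matching upper bound.

Hence $\int dt/a=D+O(\ell\zeta)$ on each leg of the signal. In the reference model each leg has $\int dt/a=D_0(T_0)$, where $T_0$ is the reflection time. Since $dD_0/dt=O(v)$, subtraction at equal transmission time gives

$$\Delta R=(1+O(\varepsilon))\,(D-D_0(T))+O(\ell\zeta).\tag{15}$$

As $R_0=(1+O(\varepsilon))\ell$, Theorem 1 follows. ∎

## 5. The Gödel Universe and Optimality of the Bound

### 5.1 Pure Rotation

In cylindrical coordinates $(r,\varphi,z)$, Gödel's metric has the form (2) with

$$A=\frac2\Omega\sinh^2\!\frac{\Omega r}{\sqrt2}\,d\varphi,\qquad h=dr^2+\frac{\sinh^2(\sqrt2\,\Omega r)}{2\Omega^2}\,d\varphi^2+dz^2 .$$

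Here $H=\Sigma=0$ and $\xi=O(v^2\Omega^2T^2)$. Condition (iv) holds for small $\Omega T$, because $1/\Omega$ is the only scale. The second bound in (5) reduces to $\Omega^2T^2/6$.

The geodesics are well known (Kundt 1956). One that passes through the origin in the plane $z=0$ has $U_\varphi=0$. Its transverse speed is then $n=\sqrt2\tanh(\Omega r/\sqrt2)$, and $dt/ds=1-n^2$. Applied to the spacecraft and to the signal, this gives

$$T=\int_0^D\frac{(1-n^2)\,dr}{\sqrt{v^2-n^2}},\qquad R=\int_0^D\sqrt{1-n^2}\,dr .$$

Expanding the integrals, we obtain

$$R=vT\left[1-\tfrac16(1-v^2)\,\Omega^2T^2+O(\Omega^4T^4)\right].\tag{16}$$

This agrees with the known tidal term and shows that the coefficient $1/6$ cannot be lowered. Gödel's universe is thus extremal. When $\Sigma=0$ and $\eta\ll\Omega^2T^2$, no distribution of vorticity bounded by $\Omega$ causes a greater shortfall at leading order.

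### 5.2 Anisotropic Expansion

Take $A=0$ and $h=b(t,x)^2dx^2+dy^2+dz^2$, where $\partial_t\ln b=\Sigma f(t,x)$, $|f|\le1$ and $b(T,x)=1$. We may set $H=\Omega=\eta=0$. For fixed smooth $f$, condition (iv) holds when $\Sigma$ is small enough.

Launch the spacecraft along the $x$ axis. To first order in $\Sigma$ and leading order in $v$, relations (4) and (15) give

$$\Delta R=\Sigma v\int_0^T\left[\int_t^Tf(t',vt)\,dt'-\int_0^tf(t',vt')\,dt'\right]dt .\tag{17}$$

Let $f=\mp1$ on the line $x=vt$, and $f=\pm1$ outside a thin strip around it. As the strip shrinks, $\Delta R/R_0\to\pm\Sigma T$. The coefficient of $\Sigma$ is therefore optimal in both inequalities, among metrics obeying (i)–(iv).

This example is not claimed to satisfy energy conditions, but a term linear in $\Sigma$ occurs even in vacuum. The plane wave $h=b_1^2dx^2+b_2^2dy^2+dz^2$, with $b_i=b_i(t-z)$, is Ricci flat when $b_1''/b_1+b_2''/b_2=0$. We may prescribe $b_1'/b_1=\Sigma f$ and solve for $b_2'/b_2=-\Sigma f+O(\Sigma^2T)$. If $f$ approximates the sign of $2t-T$, then (17) gives $\Delta R/R_0\to\Sigma T/2$. This is a low-frequency case of the tracking response to gravitational waves (Estabrook & Wahlquist 1975).

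## 6. Hyperbolic Trajectories in the Field of the Sun

We now allow $\phi\ne0$ in (2). The reference metric is

$$g_0=e^{-2\phi_0(t,r)}\left[-dt^2+b(t,r)^2dx^2\right].\tag{18}$$

In both metrics the spacecraft leaves the origin with energy $E=(1-v^2)^{-1/2}$, so $v$ is now the hyperbolic excess speed.

Fix a number $\nu$ and put $K=2\sqrt{1+2\nu}$. In the tube $r\le KvT$, $|t|\le3KT$ we assume that $0\le\phi_0\le\nu v^2$ and that $\phi_0$ does not increase with $r$. In this section $\varepsilon$ bounds $v$, $\Sigma T$, $\Omega T$, $\eta$ and $|\ln b|$. It also bounds the first two derivatives of $\ln b$ and $\phi_0/v^2$ with respect to $t/T$. Constants and the threshold for $\varepsilon$ may depend on $\nu$. The Schwarzschild and McVittie metrics qualify if the potential is levelled off inside a few AU.

We keep (ii) and (iv), and replace the other two conditions as follows.

(i′) $|\theta(e,e)-\partial_t\ln b|\le\Sigma$ and $|\partial_t(\phi-\phi_0)|\le\Sigma\phi_0$.

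(iii′) At $t=0$, $\left|\ln\left(|Y|_h/(b|Y|)\right)\right|\le\eta$ and $|\phi-\phi_0|\le\eta\phi_0$.

Thus the background may distort the solar potential in the same proportion as it distorts lengths.

**Theorem 2.** *Let $\lambda=\Sigma T+\eta$, and let $m=(v^2T)^{-1}\int w^2ds$ be the mean square speed in units of $v^2$. Under these assumptions,*

$$\frac{|\Delta R|}{R_0}\lesssim\left(m\sqrt{11\lambda}+\sqrt{2m}\;\Omega T\right)^2.\tag{19}$$

The proof, in §6.1–§6.4, uses the classical Weierstrass-Hilbert construction of a field of extremals.

### 6.1 Reference Trajectories

Launch radial geodesics of $g_0$ from the origin, with the given energy, at all times $t_*$. Write their equations $dt/dr=b/w$ and (4) in the variables $t/T$, $r/(vT)$ and $(\ln E)/v^2$. They differ from a static system by $O(\varepsilon)$, as do their derivatives with respect to time and energy. The variational equations then give $\partial t/\partial t_*=1+O(\varepsilon)$ and $\partial\ln E/\partial t_*=O(\varepsilon v^2/T)$ at fixed $r$.

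One such geodesic therefore passes through each event needed below. Its energy $E_0(t,r)$, speed $w_0(t,r)$ and launch time satisfy

$$\partial_t\ln E_0=O(\varepsilon v^2/T),\quad\partial_r\ln E_0=O(\varepsilon v/T),\quad dt_*=(1+O(\varepsilon))\left(dt-\frac{b\,dr}{w_0}\right).\tag{20}$$

In two dimensions the one-form dual to a unit geodesic field is closed. Hence

$$\varpi=E_0\,(dt-w_0\,b\,dr)$$

has the same integral along all curves from launch to $P$.

For $0\le t\le T$, conditions (i′) and (iii′) show that lengths differ from their reference values by at most a factor $e^\lambda$. They also give

$$|\phi-\phi_0|\lesssim\tfrac12\lambda w_0^2,\qquad|\partial_t(\phi-\phi_0)|\lesssim\tfrac12\Sigma w_0^2.\tag{21}$$

Moreover $v\lesssim w_0=O(v)$, and the first bound in (6) still holds.

### 6.2 Energy Balance

Along the actual flight, (4) changes $\ln E$ by only $O(\varepsilon v^2)$. Hence $\delta:=\max|\ln(w/w_0)|=O(\varepsilon)$. Put $j=\delta+\lambda$.

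Let $V$ and $V_\perp$ be the radial and transverse parts of $b\,dx/ds$, so that $V^2+V_\perp^2\le e^{2j}w_0^2$. Define

$$I=\int w_0^2\,ds,\qquad\chi=\frac1{v^2T}\int w_0\,(e^jw_0-V)\,ds,\qquad N=j+\chi+\Omega^2T^2 .$$

The integrand of $\chi$ is nonnegative and measures the loss of outward progress. Also $I=(1+O(\varepsilon))\,mv^2T$.

From $V_\perp^2\le2e^jw_0(e^jw_0-V)$ we have $\int V_\perp^2ds\lesssim2\chi v^2T$. The Cauchy-Schwarz inequality gives $r\lesssim\sqrt m\,vT$, and then

$$\int|A(dx)|\lesssim v^2T\cdot\Omega T\sqrt{2m\chi}=O(v^2TN),\qquad\int|V-w_0|\,ds=O(vTN).\tag{22}$$

Subtracting the reference version of (4) from (4) gives

$$\begin{aligned}\frac d{ds}\ln\frac E{E_0}={}&-(1-w^2)\,\partial_t(\phi-\phi_0)-w^2\left[\theta(e,e)-\partial_t\ln b\right]\\&+(w^2-w_0^2)\,\partial_t(\phi_0-\ln b)+A(dx/ds)\,\partial_t\ln E_0-\frac{V-w_0}{b}\,\partial_r\ln E_0 .\end{aligned}$$

By (20) and (22), the second line integrates to $O(\varepsilon v^2N)$. With (21) we obtain

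$$|\ln(E/E_0)|\le\tfrac32\Sigma I+O(\varepsilon v^2N).\tag{23}$$

Now $w^2=1-e^{-2\psi}$ with $\psi=\ln E+\phi$, and $d\ln w/d\ln\psi\le\frac12$. So (21) and (23) yield

$$\delta\le\tfrac12(3m+1)\,\lambda+O(\varepsilon N).\tag{24}$$

### 6.3 Comparison of Proper Times

On the actual flight,

$$d\tau-\varpi=\left[(E-E_0)(1-w^2)+E_0(w_0V-w^2)\right]ds+E_0\,A(dx).$$

Using (23) and $w\ge e^{-\delta}w_0$, we find

$$\tau-\int\varpi\le-\chi v^2T+\left(j+2\delta+\tfrac32\lambda\right)I+\int|A(dx)|+O(\varepsilon N)\,v^2T .\tag{25}$$

Let $r_0(t)$ be the reference trajectory launched at $t=0$, and define $\kappa$ by $r_0(\kappa T)=D$. The radial curve $r=r_0(\kappa t)$ in the direction of $X$ ends at $P$ and has $A=0$. Its speed in $g_0$ is $V'=w_0(1+O(|1-\kappa|))$. Its proper time in $g_0$ advances at the rate

$$E_0\sqrt{(1-w_0^2)(1-V'^2)}\ge E_0\left[1-w_0V'-2(w_0-V')^2\right].$$

By (21) and the bound on lengths, passing from $g_0$ to $g$ lowers this rate by $\lesssim\lambda(\frac12w_0^2+V'^2)$. With $I'=\int w_0^2\,dt$ on this curve, its true proper time obeys

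$$\tau'-\int\varpi\ge-\tfrac32\lambda I'-O\!\left((1-\kappa)^2+\varepsilon N\right)v^2T .\tag{26}$$

Condition (iv) gives $\tau'\le\tau$. Therefore

$$\chi\le\frac{(j+2\delta+\frac32\lambda)I+\frac32\lambda I'}{v^2T}+\Omega T\sqrt{2m\chi}+O\!\left((1-\kappa)^2+\varepsilon N\right).\tag{27}$$

### 6.4 The Range

By (20), $t_*(P)=(1+O(\varepsilon))(1-\kappa)T$. Along the actual flight,

$$dt_*=(1+O(\varepsilon))\left[\left(e^j-V/w_0\right)ds-(e^j-1)\,ds-A(dx)\right].$$

The first two terms have opposite signs, so integration gives

$$|1-\kappa|\le\max(j,\chi)+O(\varepsilon N).\tag{28}$$

Relations (27) and (28) imply $\chi\le C\varepsilon+C\chi^2$. The same holds for every initial piece of the flight, with $j$ kept fixed. The value of $\chi$ depends continuously on the duration of the piece. It is $O(\varepsilon)$ for very short pieces, because the spacecraft leaves the origin radially. Hence $\chi=O(\varepsilon)$ for the whole flight.

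It follows that $N=O(\varepsilon)$ and $(1-\kappa)^2=O(\varepsilon N)$. Both $I$ and $I'$ then equal $\int_0^Dw_0(0,r)\,dr+O(\varepsilon v^2T)$. By (24), and since $1\lesssim m$,

$$j+2\delta+3\lambda=3\delta+4\lambda\le10m\lambda+O(\varepsilon N).$$

Thus (27) becomes $\chi\le10m^2\lambda+\Omega T\sqrt{2m\chi}+O(\varepsilon N)$. Similarly $j\le3m\lambda+O(\varepsilon N)$. Solving for $\chi$ and using (28), we obtain

$$|1-\kappa|\lesssim\left(m\sqrt{10\lambda}+\sqrt{2m}\,\Omega T\right)^2 .$$

The reference speed does not increase outward, up to a factor $1+O(\varepsilon)$. Hence $|D-r_0(T)|\lesssim|1-\kappa|R_0$.

The argument of §4.4 shows that the signal times to radius $D$ differ from their reference values by a fraction $\lesssim\lambda+O(v^2\Omega^2T^2)$. The station clock rate differs by $O(v^2\lambda)$. Adding these contributions replaces 10 by 11 and proves (19). ∎

## 7. Consequences of Observational Limits

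For Pioneer 10 we take $R_0=70$ AU and $T=8.3\times10^8$ s, with $H_0=2.3\times10^{-18}$ s$^{-1}$. Then $\varepsilon\approx4\times10^{-5}$. We drop the factors $1+C\varepsilon$, whose constants we have not evaluated.

For radial Kepler motion with $v=11.3$ km s$^{-1}$, put $y=v^2R_0/2GM_\odot=5.0$. Then

$$m=\frac{\sqrt{y(1+y)}+\sinh^{-1}\sqrt y}{\sqrt{y(1+y)}-\sinh^{-1}\sqrt y}<1.8 .$$

Levelling off the central potential only lowers $m$.

Wilson and Blome used the COBE limit $\Omega\le10^{-6}H_0$. For Bianchi VII$_h$ models, *Planck* limits the vorticity and its associated shear to about $5\times10^{-11}H_0$, and the least constrained shear mode to $10^{-6}H_0$ (Saadeh et al. 2016).

A limit independent of the CMB follows from the Raychaudhuri (1955) equation for dust,

$$\omega^2=\sigma^2-\tfrac32qH^2+2\pi G\rho-\tfrac12\Lambda .$$

Suppose that the shear satisfies $\sigma\le H_0$, the deceleration parameter satisfies $q\ge-1$, the density is at most critical, and $\Lambda\ge0$. Then $|\omega|<2H_0$. Gödel's relation $\Omega^2=4\pi G\rho$ gives the same bound. If the principal expansion rates are uniform across the flight, choosing $H$ midway between the extreme ones gives $\Sigma\le\sigma$.

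The table neglects $\xi$ and $\eta$. Spatial curvature of order $H_0^2$ gives $\eta\sim10^{-26}$, which is immaterial except in the first row. There we use Gödel's value $\eta=O(\Omega^2\ell^2)$.

| $\Sigma/H_0$ | $\Omega/H_0$ | Range bound (5), m | Equivalent acceleration $2\Delta R/T^2$, cm s$^{-2}$ | Range bound (19) with the Sun, m |
|---|---|---|---|---|
| 0 | $10^{-6}$ | $6.4\times10^{-18}$ | $1.9\times10^{-33}$ | $1.4\times10^{-16}$ |
| 0 | 2 | $2.6\times10^{-5}$ | $7.4\times10^{-21}$ | $5.5\times10^{-4}$ |
| $10^{-10}$ | $10^{-10}$ | $2.0\times10^{-6}$ | $5.8\times10^{-22}$ | $7.2\times10^{-5}$ |
| $10^{-6}$ | $10^{-6}$ | $2.0\times10^{-2}$ | $5.8\times10^{-18}$ | $0.72$ |
| 1 | 2 | $2.0\times10^{4}$ | $5.8\times10^{-12}$ | $7.2\times10^{5}$ |

The first row uses the same input as Wilson and Blome, and the observable acceleration is fifteen orders of magnitude below their Coriolis estimate. The second row is still below that estimate with no CMB input. The third and fourth rows are of the order of the *Planck* limits.

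The last row allows anisotropy of order unity, and the bound with the Sun is still a factor of ten below (1). By (19), rotation alone could reach (1) only if $\Omega>5\times10^{-13}$ s$^{-1}$, or about $2\times10^5H_0$.

## 8. Conclusions

We have bounded the range residual of an escaping spacecraft by the shear and vorticity of the cosmic flow, without assuming a symmetry or a bound on the curvature. In free flight, with $\xi$ negligible, the equivalent acceleration is at most $\Omega^2R/3$ for pure rotation and $2\Sigma v$ for pure shear. Both coefficients are optimal, and (5) covers every combination of the two. The conclusion of Wilson and Blome thus extends to expanding Bianchi and inhomogeneous universes, with the Sun present and without reliance on the CMB.

The results concern flight outward from a station at rest in the flow. The Earth's orbital motion, the planetary fly-bys and Pioneer's small transverse velocity are not modelled. The conditions on the solar potential in §6 are assumed rather than derived from Einstein's equations, and the constants in (19) are not claimed to be optimal. Orbits with angular momentum, on which nonuniform vorticity may act at first order, remain to be treated.
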